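\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cR{{\mathcal R}}
\def\cN{{\mathcal N}}
\def\BZ{{\mathcal B}}
\def\bk{{\mathbf k}}
\def\bG{{\mathbf G}}
\def\bq{{\mathbf q}}
\def\ri{{\mathrm i}}
\def\rd{{\mathrm d}}
\def\eps{\varepsilon}
\def\fm{{\mathfrak m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\title{Optimal number and decay of Wannier functions\\ in metallic systems}
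\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bands that are not isolated can be represented exactly by localised Wannier functions only if the span of these functions is allowed to be larger. We determine how many functions are needed and how fast they can decay. In dimension at most three, with no assumption on band crossings, we give a necessary and sufficient condition for $r$ Wannier functions to fit between two energy windows. If the frozen window holds at most $m$ states, the optimal number is $m$ or $m+1$. The decay $e^{-\omega(|x|)}$ can be achieved whenever $\int^\infty\omega(t)t^{-2}\rd t$ converges. When it diverges, this decay implies exponential decay with the same number of functions, which for a generic three-dimensional potential requires the bands to be part of an isolated group. We also prove that a potential with a mirror plane has only finitely many such groups.
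\end{abstract}

\section{Introduction}

We consider independent electrons in a crystal, described by a periodic operator such as $-\Delta+V$ and by its Bloch fibers $H(\bk)$. Wannier interpolation replaces $H(\bk)$ by a small matrix, its compression to the span of a few orthonormal vectors depending regularly on $\bk$. The size of this matrix is the number of Wannier functions, and the accuracy of the interpolation is governed by their decay.

For an isolated group of $N$ bands in dimension $d\le3$, both quantities are understood. There are $N$ exponentially localised Wannier functions if and only if the Chern numbers vanish, which they do under time-reversal symmetry \cite{panati,brouder}. Otherwise $N+1$ functions are needed \cite{auckly}.

In a metal, the bands of interest usually cross the higher ones. Following Souza, Marzari and Vanderbilt \cite{smv}, one then asks that the span of the Wannier functions contain a \emph{frozen window} of states and be contained in an \emph{outer window}. The existence theorem for this problem is due to Cornean, Gontier, Levitt and Monaco \cite{cglm}. They assume that the crossings of band $N+1$ with its two neighbours take place on disjoint finite unions of points and curves, and construct a smooth projector of rank $N+1$ containing the first $N$ bands. Under time-reversal symmetry this yields $N+1$ Wannier functions decaying faster than any polynomial. They show that Weyl points can prevent $N+1$ functions from decaying exponentially, and ask whether $N+2$ functions can do so. The variational problem and the free electron gas were studied further in \cite{dll,wu}.

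In this paper we remove the assumptions on crossings and on symmetry, and find the exact number of functions (Theorem~\ref{th:main} and Corollary~\ref{cor:number}). The functions can be made to decay like $e^{-|x|^\alpha}$ for any $\alpha<1$, and even like $e^{-|x|/\log^{\beta}|x|}$ for any $\beta>1$. At $\beta=1$ the problem becomes equivalent to that of exponential localisation, for which we give an exact criterion (Theorem~\ref{th:rigid}). Finally we apply this to generic Schr\"odinger operators (Theorem~\ref{th:schr}). The question of \cite{cglm} has a negative answer in a strong sense: for a generic potential with a mirror plane and $N$ large, $N+1$ functions suffice for every $\beta>1$, while no finite number suffices for $\beta=1$.

Section~\ref{sec:main} contains the statements and a discussion. Section~\ref{sec:reg} reduces the existence problem to one about continuous families. The three theorems are proved in Sections~\ref{sec:proof1}, \ref{sec:proof2} and~\ref{sec:proof3}. Two technical lemmas are proved in the appendices.

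\section{Main results}\label{sec:main}

\subsection{Statement of the problem}

Let $\cH$ be a separable Hilbert space of dimension $M\le\infty$ and let $\BZ:=\R^d/\Z^d$. We consider self-adjoint operators $H(\bk)$, $\bk\in\BZ$, normalised by a constant shift so that $H(\bk)\ge1$. We assume that $R(\bk):=H(\bk)^{-1}$ is compact and smooth in $\bk$, and call $H$ \emph{analytic} if $R$ is real analytic. This is the case for $-\Delta+V$ on $[-\pi,\pi]^d$ with $\bk$-twisted boundary conditions and $V$ bounded. We call $H$ \emph{time-reversal symmetric} (TRS) if $H(-\bk)=\theta H(\bk)\theta$ for an antiunitary $\theta$ with $\theta^2=1$.

The eigenvalues are $\eps_1(\bk)\le\eps_2(\bk)\le\cdots$ and the crossing sets are $K_n:=\{\eps_n=\eps_{n+1}\}$. Outside $K_n$, the projector $P_n$ on the first $n$ bands is smooth. By convention $P_0=0$, $P_M=1$ and $K_0=K_M=\emptyset$.

A \emph{projector} of rank $r$ is a continuous family $P(\bk)$ of orthogonal projectors of that rank. A \emph{frame} of rank $r$ is a continuous family $\Phi(\bk):\C^r\to\cH$ with $\Phi^*\Phi=1$; it is a frame for $P=\Phi\Phi^*$. They are TRS if $P(-\bk)=\theta P(\bk)\theta$, respectively $\Phi(-\bk)=\theta\Phi(\bk)$ column by column. The Fourier coefficients $\widehat\Phi(\gamma)$, $\gamma\in\Z^d$, are the restrictions to the lattice cells of $r$ Wannier functions with orthonormal translates.

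\paragraph{Decay}
A \emph{weight} is a continuous, nondecreasing, subadditive function $\omega$ on $[0,\infty)$ such that $\omega(0)=0$ and $s\mapsto\omega(e^s)$ is convex for large $s$. A map $f$ from $\BZ$ to a Banach space belongs to $\cA_\omega$ if
\[
\|f\|_\omega:=\sum_{\gamma\in\Z^d}e^{\omega(|\gamma|)}\|\widehat f(\gamma)\|<\infty .
\]
The Wannier functions are \emph{$\omega$-localised} if $\Phi\in\cA_\omega$. They are exponentially localised if and only if $\Phi$ is analytic. The weight is called \emph{non-quasianalytic} if
\begin{equation}\label{eq:nqa}
\int_1^\infty\frac{\omega(t)}{t^2}\,\rd t<\infty,
\end{equation}
and \emph{quasianalytic} otherwise. For example, $t/\log^\beta(e^\beta+t)$ satisfies \eqref{eq:nqa} exactly when $\beta>1$.

\paragraph{Windows}
Let $\mu_\pm$ be continuous real functions on $\BZ$, which we take even in the TRS case. We allow $\mu_+\equiv+\infty$, meaning that there is no outer window. Set
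\[
F_-(\bk):=\Ran\mathbf 1\big(H(\bk)\le\mu_-(\bk)\big),\qquad F_+(\bk):=\Ran\mathbf 1\big(H(\bk)<\mu_+(\bk)\big),\qquad n_\pm:=\dim F_\pm .
\]
A projector $P$, or a frame for it, is \emph{admissible} if $F_-\subset\Ran P\subset F_+$ everywhere. A constant $\mu_-$ freezes an energy window. The choice $\mu_-=\eps_N$ freezes the first $N$ bands, together with the states degenerate with the $N$-th one.

\subsection{Statement of the main results}

An admissible projector of rank $r$ can only exist if
\begin{equation}\label{eq:count}
n_-(\bk)\le r\le n_+(\bk)\qquad\text{for all }\bk\in\BZ .
\end{equation}
It must then coincide with $P_r$ on the closed set
\[
Z_r:=\{n_-=r\}\cup\{n_+=r\},
\]
which is disjoint from $K_r$. When $d=3$, let $C$ be a connected component of $\BZ\setminus Z_r$, and let $\Omega_C\subset C$ be a compact connected smooth domain containing $K_r\cap C$ in its interior. The \emph{charge} of $C$ is the Chern number
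\[
q(C):=\Ch(\partial\Omega_C,P_r)=\frac1{2\pi\ri}\int_{\partial\Omega_C}\Tr(P_r\,\rd P_r\wedge\rd P_r).
\]
By Stokes' theorem it does not depend on $\Omega_C$, and it vanishes unless $C$ is one of the finitely many components meeting $K_r$. When $d\le2$ there are no charges.

We fix a non-quasianalytic weight $\omega$ with $R\in\cA_\omega$, and call a map \emph{regular} if it is smooth and belongs to $\cA_\omega$. The choice $\omega=0$ is always allowed. If $H$ is analytic, every non-quasianalytic weight is allowed.

\begin{theorem}\label{th:main}
Let $d\le3$ and assume \eqref{eq:count}.
\begin{enumerate}[(1)]
\item An admissible projector of rank $r$ exists if and only if all charges vanish.
\item An admissible frame of rank $r$ exists if and only if $P_r$ has a frame over $Z_r$.
\item In both cases, the projector or the frame can be chosen regular.
\item If $H$ is TRS and all charges vanish, there is a regular admissible TRS frame of rank $r$.
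\end{enumerate}
\end{theorem}

Below, \emph{zero area} means zero two-dimensional Hausdorff measure.

\begin{corollary}\label{cor:number}
Let $d\le3$.
\begin{enumerate}[(1)]
\item Suppose that there is no outer window, and let $m:=\max n_-\ge1$. The least rank of a regular admissible frame is $m$ if $P_m$ has a frame over $\{n_-=m\}$, and $m+1$ otherwise.
\item Let $N<M$. If $K_N$ has zero area and is disjoint from $K_{N+1}$, there is a regular frame of rank $N+1$ whose span contains $\Ran P_N$ outside $K_N$. If $K_{N+2}$ also has zero area and is disjoint from $K_{N+1}$, the span can be taken in $\Ran P_{N+2}$ outside $K_{N+2}$. If $H$ is TRS, the frame can be taken TRS.
\end{enumerate}
\end{corollary}

We turn to quasianalytic weights. Let $F_N(\bk):=\Ran\mathbf 1(H(\bk)\le\eps_N(\bk))$. We say that $P$, or a frame for it, \emph{represents the first $N$ bands} if $F_N\subset\Ran P$ on a dense open subset of $\BZ$. When $K_N$ has empty interior, this is the condition of \cite{cglm}, namely $\Ran P_N\subset\Ran P$ outside $K_N$.

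\begin{theorem}\label{th:rigid}
Let $H$ be analytic and let $d$ be arbitrary.
\begin{enumerate}[(1)]
\item Let $\omega$ be quasianalytic. Every projector or frame of finite rank in $\cA_\omega$ that represents the first $N$ bands is a uniform limit of analytic ones that do so.
\item An analytic frame of finite rank representing the first $N$ bands exists if and only if there is a polynomial $p(\bk,E)$, monic in $E$ and with coefficients analytic on $\BZ$, such that $p(\bk,\eps_n(\bk))=0$ for all $\bk$ and all $n\le N$.
\end{enumerate}
\end{theorem}

Finally, let $\cV$ be the Fr\'echet space of smooth real $2\pi\Z^3$-periodic potentials, and let $\cV_{\rm m}$ be the subspace of those that are even in $x_3$. For $H=-\Delta+V$ put
\[
n_*(N):=\inf\{n\ge N:\ K_n=\emptyset\}\le\infty .
\]
This is the size of the smallest isolated group $\{\eps_1,\dots,\eps_n\}$ containing the first $N$ bands.

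\begin{theorem}\label{th:schr}
\begin{enumerate}[(1)]
\item For $V$ in a residual subset of $\cV$, and for $V$ in a residual subset of $\cV_{\rm m}$, the following holds for every $N$ and every weight $\omega$. The least number of $\omega$-localised Wannier functions representing the first $N$ bands is
\begin{enumerate}[(a)]
\item equal to $\min\{N+1,n_*(N)\}$ if $\omega$ is non-quasianalytic;
\item at least $n_*(N)$ if $\omega$ is quasianalytic.
\end{enumerate}
The least number of exponentially localised ones is $n_*(N)$.
\item For every $V\in\cV_{\rm m}$, the set $K_n$ is nonempty for all large $n$. Hence $n_*(N)=\infty$ for all large $N$.
\end{enumerate}
\end{theorem}

\subsection{Discussion of the statements}

\paragraph{Assumptions}
Corollary~\ref{cor:number}(2) contains the main theorem of \cite{cglm}. It also gives $N+1$ orthonormal functions without TRS, where \cite{cglm} obtains a Parseval frame of $N+2$ functions. Part (1) applies to any band structure, including the free electron gas. It was observed in \cite{cglm} that the construction there only needs $K_N$ not to separate the points of $K_{N+1}$. The charges measure exactly what can go wrong when it does.

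They can be nonzero. Take the TRS model
\[
H(\bk)=\big(B(\bk)\cdot\sigma\big)\oplus\big(-\tfrac12\big),\qquad B(\bk)=(\cos2\pi k_1,\ \sin2\pi k_3,\ \cos2\pi k_2),
\]
where $\sigma$ denotes the Pauli matrices. Then $K_1=\{|B|=1/2\}$ consists of eight spheres, each enclosing one Weyl point of $K_2=\{B=0\}$. A projector of rank $2$ representing the first band equals $P_2$ on these spheres, as one sees by approaching them from both sides. Since $P_2$ has Chern number $\pm1$ there, no such projector exists. So $K_N\cap K_{N+1}=\emptyset$ does not suffice for $N+1$ functions, although it suffices for $N+2$ by Corollary~\ref{cor:number}(1).

\paragraph{Exponential localisation}
For a generic $V\in\cV_{\rm m}$ and $N$ large, condition \eqref{eq:nqa} is necessary and sufficient for the first $N$ bands to be represented by finitely many $\omega$-localised functions. By Theorem~\ref{th:rigid}(2), not even the eigenvalues $\eps_1,\dots,\eps_N$ can then be reproduced exactly by a finite tight-binding model with exponentially decaying hoppings.

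We do not know whether a generic $V\in\cV$, with no symmetry, has only finitely many $n$ with $K_n=\emptyset$. For such potentials Theorem~\ref{th:schr} identifies the optimal number as $n_*(N)$, but does not decide whether it is always finite. Also, our results concern existence, and say nothing about the minimisers of the spread functional.

\paragraph{Relationship to earlier methods}
The cancellation of Weyl charges, the use of Riesz projectors for smoothing, and analytic continuation through one Weyl point all appear in \cite{cglm}. Gevrey cut-offs were used to build wavelets with subexponential decay in \cite{dh}. The genericity argument is in the tradition of \cite{uhlenbeck}. Theorem~\ref{th:schr}(2) is an analogue for direct gaps of the Bethe--Sommerfeld conjecture, and borrows from that subject the lattice point estimates \cite{dt} and the distinction between resonant and non-resonant plane waves \cite{parnovski}. It does not follow from the finiteness of the number of spectral gaps, since two bands may overlap in energy without touching.

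\section{Regular approximation of admissible families}\label{sec:reg}

In this section $d$ is arbitrary and $\omega$ satisfies \eqref{eq:nqa}. Then $\omega(t)=o(t)$, so analytic maps are regular. By subadditivity, $\|fg\|_\omega\le\|f\|_\omega\|g\|_\omega$. It is classical that \eqref{eq:nqa} gives nonnegative regular functions of integral one with arbitrarily small support \cite[\S1.3]{bjorck}. Convolving them with indicator functions, we obtain regular cut-offs and partitions of unity. We also need the following Wiener--L\'evy lemma, proved in Appendix~\ref{app:wl}.

\begin{lemma}\label{lem:wl}
Let $\Gamma$ be a holomorphic map from an open subset of a complex Banach space to another Banach space. If $f$ is regular and takes values in this subset, then $\Gamma\circ f$ is regular.
\end{lemma}

\begin{lemma}\label{lem:smooth}
Every admissible projector or frame of finite rank is a uniform limit of regular admissible ones. These can be taken TRS if $H$ and the given family are TRS.
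\end{lemma}

\begin{proof}
Let $P$ be admissible and let $\eta>0$. Given $\bk_0$, put $a=n_-(\bk_0)$ and $b=n_+(\bk_0)$. On a small neighbourhood of $\bk_0$, the projectors $P_a,P_b$ are defined and
\[
F_-\subset\Ran P_a\subset\Ran P_b\subset F_+,\qquad \|(1-P)P_a\|\le\eta,\qquad\|(1-P_b)P\|\le\eta .
\]
If $\chi$ is a regular cut-off supported close enough to $\bk_0$, then $\chi P_a$ and $\chi P_b$ are regular. Indeed, near $\bk_0$ we have $P_a=\Gamma(R)$, where $\Gamma$ is a Riesz integral, holomorphic on a ball centred at $R(\bk_0)$. We apply Lemma~\ref{lem:wl} to $\chi'R+(1-\chi')R(\bk_0)$, where $\chi'$ is a cut-off with small support equal to one on the support of $\chi$. The same applies to $P_b$.

Using a finite regular partition of unity, set $A=\sum_i\chi_iP_{a_i}$ and $B=\sum_i\chi_iP_{b_i}$. Let $T$ be a Fej\'er mean of $P$ with $\|T-P\|\le\eta$, and let
\[
X:=B\big[1-(1-A)(1-T)(1-A)\big]B .
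\]
This family is regular and self-adjoint, and $X=P+O(\eta)$. It is the identity on $F_-$, because $A$ and $B$ are, and its range lies in $F_+$. In the TRS case, replacing $X(\bk)$ by $\frac12(X(\bk)+\theta X(-\bk)\theta)$ preserves these properties. The Riesz projector $P'$ of $X$ for the circle $|z-1|=1/2$ is therefore admissible, regular and close to $P$.

If $P=\Phi\Phi^*$, let $\Psi$ be a Fej\'er mean close to $\Phi$. Then
\begin{equation}\label{eq:lowdin}
\Phi':=P'\Psi\,(\Psi^*P'\Psi)^{-1/2}
\end{equation}
is a regular frame for $P'$ close to $\Phi$, and it is TRS if $P'$ and $\Phi$ are.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof1}

Part (3) follows from Lemma~\ref{lem:smooth}, so we only have to construct continuous families. We write $Z=Z_r$.

The condition in (2) is clearly necessary. For the one in (1), let $P$ be admissible and smooth. Since $P=P_r$ on $Z$, we have $\|P-P_r\|<1$ near $Z$. If $\Omega_C$ is chosen so large that its boundary lies in this neighbourhood, then $q(C)=\Ch(\partial\Omega_C,P)=0$ by Stokes' theorem.

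We now prove sufficiency. If $\mu_+\equiv+\infty$, we replace it by a large constant, which does not change $Z$.

\subsection{A triangulation adapted to the windows}

\begin{lemma}\label{lem:ext}
Let $Q_-\le Q_+$ be projectors over a closed simplex $\sigma$, of finite ranks $a\le r\le b$, and suppose that $\dim\sigma\le2\min\{r-a,b-r\}+1$. Every frame $\Phi$ of rank $r$ over $\partial\sigma$ with $Q_-\le\Phi\Phi^*\le Q_+$ extends to $\sigma$ under the same constraint.
\end{lemma}

\begin{proof}
After trivialising $Q_-$ and $Q_+-Q_-$ over $\sigma$, we have to extend a map with values in the space $X$ of isometries $\Phi:\C^r\to\C^b$ whose range contains $\C^a$. The map $\Phi\mapsto\Phi^*|_{\C^a}$ fibers $X$ over the Stiefel manifold of $a$-frames in $\C^r$, which is $2(r-a)$-connected. The fiber is the manifold of $(r-a)$-frames in $\C^{b-a}$, which is $2(b-r)$-connected. So $\pi_j(X)$ is trivial for $j<\dim\sigma$.
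\end{proof}

Consider the open sets
\[
U_a:=\{\bk\notin K_a:\ n_-(\bk)\le a\},\qquad U^b:=\{\bk\notin K_b:\ n_+(\bk)\ge b\}.
\]
We have $F_-\subset\Ran P_a$ on $U_a$ and $\Ran P_b\subset F_+$ on $U^b$. Let $O\subset U_r\cap U^r$ be an open neighbourhood of $Z$, to be chosen below. Since $\bk\in U_{n_-(\bk)}\cap U^{n_+(\bk)}$, the set $O$ and the sets $U_a\cap U^b$ with $a<r<b$ cover $\BZ$.

Triangulate $\BZ$ by the barycentric subdivision of a cubic grid, so fine that each closed simplex lies in one of these sets. The involution $\iota(\bk)=-\bk$ permutes the simplices, and the only ones it maps to themselves are vertices. Let $W$ be the union of the closed simplices contained in $O$. For $\sigma\subset W$ put $a(\sigma)=b(\sigma)=r$. For the other simplices put
\[
a(\sigma):=\max\{a<r:\ \sigma\subset U_a\},\qquad b(\sigma):=\min\{b>r:\ \sigma\subset U^b\}.
\]
We call $P$, or a frame for it, \emph{adapted} on $\sigma$ if $P_{a(\sigma)}\le P\le P_{b(\sigma)}$ there. This implies admissibility on $\sigma$.

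If $\tau$ is a face of $\sigma$, then $a(\tau)\ge a(\sigma)$ and $b(\tau)\le b(\sigma)$. Hence a frame adapted on all proper faces of $\sigma$ satisfies the constraint of $\sigma$ on $\partial\sigma$. By Lemma~\ref{lem:ext}, it extends to an adapted frame on $\sigma$ whenever $\sigma\not\subset W$ or $\sigma$ is an edge.

\subsection{Construction of frames}

Suppose that $P_r$ has a frame over $Z$. Extend it to a continuous map $\Psi$ on $\BZ$. Formula \eqref{eq:lowdin} with $P'=P_r$ gives a frame for $P_r$ on a neighbourhood of $Z$, which we take as $O$. This defines an adapted frame on $W$. We extend it to the other simplices in order of increasing dimension, which proves (2).

\subsection{Construction of projectors, with and without TRS}

Assume that all charges vanish. Choose $O$ disjoint from the finitely many domains $\Omega_C$ with $C\cap K_r\ne\emptyset$, and $\iota$-invariant in the TRS case.

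\step{Step 1: the obstruction on $W$}
Choose an adapted frame $\Phi$ on the vertices and edges of $\BZ$. In the TRS case it can be chosen TRS. Indeed, at a fixed vertex the spectral subspaces are $\theta$-invariant and have bases of $\theta$-invariant vectors, and all other simplices come in pairs.

For an oriented triangle $\sigma\subset W$, let $\Psi_\sigma$ be a frame for $P_r$ over $\sigma$, and let
\begin{equation}\label{eq:c}
c(\sigma):=\text{winding number of }\det(\Psi_\sigma^*\Phi)\text{ along }\partial\sigma .
\end{equation}
For any projector having the frame $\Phi$ on the edges, the sum of these winding numbers over a $2$-cycle is its Chern number on the cycle, up to a fixed sign. In the TRS case $c$ is \emph{odd}: $c(\iota\sigma)=-c(\sigma)$ when $\iota\sigma$ carries the image orientation.

\step{Step 2: extension of $c$ to a cocycle}
Set $c=0$ on the remaining triangles. If $d\le2$, this step is complete. If $d=3$, put $\varrho(\tau):=c(\partial\tau)$ for each positively oriented tetrahedron $\tau$. This vanishes for $\tau\subset W$.

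Consider the graph whose vertices are the tetrahedra not in $W$ and whose edges are the triangles not in $W$. Its components correspond to the components $D$ of $\BZ\setminus W$. Each $\Omega_C$ is connected, so it lies in a single $D$. By Stokes' theorem,
\[
\sum_{\tau\subset\overline D}\varrho(\tau)=\pm\Ch(\partial D,P_r)=\pm\sum_{\Omega_C\subset D}q(C)=0 .
\]
Changing $c$ by one on an edge of the graph moves one unit of $\varrho$ between its endpoints. Finitely many such moves therefore make $\varrho$ vanish, without changing $c$ on $W$.

In the TRS case $\varrho(\iota\tau)=\varrho(\tau)$, since $c$ is odd and $\iota$ reverses orientation. We make the moves in pairs, keeping $c$ odd, so that they take place in the quotient of the graph by the free action of $\iota$. The total of $\varrho$ on a component of the quotient is its total on some $D$, or half of it when $\iota D=D$. It is zero in both cases, and we conclude as before.

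\step{Step 3: filling the simplices}
Put $P=P_r$ on $W$ and $P=\Phi\Phi^*$ on the edges. For a triangle $\sigma\not\subset W$, choose a loop $U$ of unitary $r\times r$ matrices on $\partial\sigma$ whose determinant has winding number $-c(\sigma)$. Extend $\Phi U$ to an adapted frame $\Psi_\sigma$ on $\sigma$, and put $P=\Psi_\sigma\Psi_\sigma^*$ there. Now \eqref{eq:c} holds on every triangle.

On the boundary of a tetrahedron $\tau\not\subset W$, the Chern number of $P$ is $\pm c(\partial\tau)=0$. So $P$ has a frame over this sphere \cite[Lemma~3.2]{cglm}, which extends to an adapted frame on $\tau$. This defines $P$ on $\BZ$ and proves (1).

In the TRS case we fill one simplex of each pair and define $P$ on the other by symmetry; this is compatible with \eqref{eq:c} because $c$ is odd. By Lemma~\ref{lem:smooth} we may take $P$ smooth. For $d\le3$, every smooth TRS projector of finite rank has a smooth TRS frame \cite[Theorem~3.3]{fmp}. A second application of Lemma~\ref{lem:smooth} proves (4).\qed

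\subsection{Proof of Corollary~\ref{cor:number}}

For (1), we have $Z_m=\{n_-=m\}$, and Theorem~\ref{th:main}(2) decides whether rank $m$ is possible. If it is not, then $m<M$. In that case either $Z_{m+1}$ is empty or $P_{m+1}=1$, so rank $m+1$ is possible.

For (2), we may assume $M>N+1$. Take $r=N+1$ and $\mu_-=\eps_N$. Take $\mu_+=\eps_{N+3}$ if the outer window is required and $M\ge N+3$, and $\mu_+\equiv+\infty$ otherwise. Then \eqref{eq:count} holds, and $Z_r$ is $K_N\cup K_{N+2}$ or $K_N$ respectively. A compact set of zero area has covering dimension at most one \cite[Chap.~VII]{hw}. Complex vector bundles over it are thus pulled back from graphs, and are trivial. Theorem~\ref{th:main}(2) gives a frame. In particular the charges vanish, and Theorem~\ref{th:main}(4) gives the TRS statement.\qed

\section{Proof of Theorem~\ref{th:rigid}}\label{sec:proof2}

\subsection{Quasianalytic germs}

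Let $\omega$ be quasianalytic, with $\omega(e^s)$ convex for $e^s\ge t_0\ge1$. Convexity and the divergence of \eqref{eq:nqa} imply $\omega(t)/\log t\to\infty$. Hence $\fm_j:=\sup_{t\ge t_0}t^je^{-\omega(t)}$ is a finite log-convex sequence. Let $\cQ$ be the class of smooth functions that locally satisfy $\|\partial^\alpha f\|\le C^{|\alpha|+1}\fm_{|\alpha|}$. It contains $\cA_\omega$ and is closed under products. It also contains the analytic functions, because $\omega(t)=O(t)$.

For $t=e^s>t_0$, let $j$ be the integer part of a slope of the convex function $\omega(e^s)$ at $s$. Then $t^j/\fm_j\ge e^{\omega(t)}/t$, and therefore $\int^\infty t^{-2}\log\sup_j(t^j/\fm_j)\,\rd t=\infty$. This is the hypothesis of the Denjoy--Carleman theorem \cite[Theorem~19.11]{rudin}. Its conclusion, applied on segments, is that a function of class $\cQ$ on a ball vanishes identically if its Taylor series vanishes at one point.

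We write $\cO$ for the ring of convergent power series at a given point. It is factorial, hence integrally closed.

\begin{lemma}\label{lem:dich}
Let $D\in\cO[\lambda]$ be monic and irreducible, and let $f$ be a polynomial in $\lambda$ whose coefficients are germs in $\cQ$. Then either $D$ divides $f$, or $D(\bk,\cdot)$ and $f(\bk,\cdot)$ have no common root for $\bk$ in a dense open subset of a small ball.
\end{lemma}

\begin{proof}
The resultant of $D$ and $f$ belongs to $\cQ$. If it is a nonzero germ, its zero set has empty interior and the second alternative holds. Otherwise $D$ and the Taylor series of $f$ have a common factor over the fraction field of formal power series.

Now $D$ is still irreducible over this field. Indeed, by Gauss' lemma a factorisation would give monic factors with formal power series as coefficients. Artin's theorem \cite{artin}, by which a system of analytic equations with a formal solution has a convergent one, would then give a factorisation over $\cO$. So $D$ divides the Taylor series of $f$. The remainder of the division of $f$ by $D$ has coefficients in $\cQ$ with zero Taylor series, hence vanishes.
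\end{proof}

\begin{lemma}\label{lem:cartan}
Let $b$ be an analytic matrix on $\BZ$ and let $y$ be a smooth row vector with $yb=0$. For each $\bk_0$ there is a row vector $\widetilde y$, analytic on $\BZ$, with $\widetilde yb=0$ and $\widetilde y(\bk_0)=y(\bk_0)$.
\end{lemma}

\begin{proof}
We use three classical facts \cite[Chaps.~VI--VII]{hormander}. Formal solutions of a linear system over $\cO$ are combinations, with formal coefficients, of convergent solutions. The sheaf of holomorphic solutions is coherent (Oka). On a Stein manifold, the stalks of a coherent sheaf are generated by global sections (Cartan's Theorem~A). We apply them on a complex strip around $\BZ$ to which $b$ extends. The Taylor series of $y$ at $\bk_0$ is then a formal combination of global solutions, and we keep the constant terms of the coefficients.
\end{proof}

\subsection{Approximation by analytic families}

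Let $P\in\cA_\omega$ be a projector of rank $r$ representing the first $N$ bands. By compactness there is $c>0$ such that $PRP\ge cP$ on $\BZ$. Here ``generically'' means on a dense open set.

\step{Step 1: the eigenvalues captured by $P$}
Call an eigenvalue of $R(\bk)$ \emph{captured} if its whole eigenspace lies in $\Ran P(\bk)$. Such an eigenvalue is at least $c$. We construct a monic polynomial $g(\bk,\lambda)$, with coefficients analytic on $\BZ$, whose roots are generically simple and are exactly the captured eigenvalues.

Fix $\bk_0$, and choose $\eta\in(0,c)$ outside the spectrum of $R(\bk_0)$. Near $\bk_0$, the spectral projector $\Pi$ of $R$ on $(\eta,\infty)$ is analytic and of finite rank. Let $D_1,\dots,D_l$ be the distinct monic irreducible factors in $\cO[\lambda]$ of the characteristic polynomial of $R|_{\Ran\Pi}$, and let $D=D_1\cdots D_l$. Generically $D(\bk,\cdot)$ has simple roots. Define the polynomials
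\[
\delta(\bk,x,\lambda):=\frac{D(\bk,x)-D(\bk,\lambda)}{x-\lambda},\qquad f(\bk,\lambda):=\Tr\big[(1-P(\bk))\,\Pi(\bk)\,\delta(\bk,R(\bk),\lambda)\big].
\]
The coefficients of $f$ are in $\cQ$. If $\lambda$ is a simple root of $D$, then $\Pi\,\delta(\bk,R,\lambda)$ is a nonzero multiple of the corresponding eigenprojector. So $f(\bk,\lambda)=0$ if and only if $\lambda$ is captured.

By Lemma~\ref{lem:dich}, the product of those $D_i$ that divide $f$ has the required roots near $\bk_0$. This description does not depend on $\bk_0$, so by continuity the local polynomials patch together into $g$. All roots of $g$ are at least $c$. Thus
\[
S(\bk):=g(\bk,R(\bk))/g(\bk,0)
\]
is analytic and self-adjoint, $S-1$ is compact, and
\begin{equation}\label{eq:kerS}
F_N\subset\ker S\subset\Ran P\qquad\text{generically.}
\end{equation}

\step{Step 2: reduction to finite dimension}
By compactness of $\BZ$, there is a constant orthogonal projector $\Pi_0$ of finite rank such that $S^2+\Pi_0$ is invertible everywhere. Let $J$ be the restriction of $(S^2+\Pi_0)^{-1}$ to $\Ran\Pi_0$. It is analytic and injective. Since $S^2u=0$ is equivalent to $u=J\Pi_0u$, we have
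\begin{equation}\label{eq:J}
\ker S=J\,\ker(1-\Pi_0J).
\end{equation}
Take a basis of the kernel of the finite matrix $1-\Pi_0J$ over the fraction field of the analytic functions on $\BZ$, and clear denominators. We get an analytic matrix $b$ whose columns generically span $\ker(1-\Pi_0J)$. By \eqref{eq:kerS}, the smooth map $Y:=(1-P)J$ satisfies $Yb=0$.

\step{Step 3: the approximation}
Fix $\bk_0$ and apply Lemma~\ref{lem:cartan} to the components of $Y$ along an orthonormal basis of $\Ran Y(\bk_0)$. This gives an analytic $\widetilde Y$ with $\widetilde Yb=0$ and $\widetilde Y(\bk_0)=Y(\bk_0)$. Put
\[
T_{\bk_0}(\bk):=\big(1-P(\bk_0)\big)\big(S(\bk_0)^2+\Pi_0\big)^{-1}S(\bk)^2+\widetilde Y(\bk)\Pi_0 .
\]
This family is analytic on $\BZ$ and equals $1-P(\bk_0)$ at $\bk_0$. It generically vanishes on $\ker S$, because $\Pi_0\ker S=\Ran b$ generically.

Choose a fine partition of unity, with supports near points $\bk_i$, and approximate its elements uniformly by trigonometric polynomials $\chi_i$. Then $T:=\sum_i\chi_iT_{\bk_i}$ is analytic, generically vanishes on $F_N$, and is as close to $1-P$ as we wish. The Riesz projector $P'$ of $T^*T$ for the circle $|z|=1/2$ is analytic, is close to $P$, and represents the first $N$ bands. For frames we use \eqref{eq:lowdin}. This proves (1).

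\subsection{The criterion}

If $\Phi$ is an analytic frame representing the first $N$ bands, then $\eps_1^{-1},\dots,\eps_N^{-1}$ are generically eigenvalues of the positive definite matrix $\Phi^*R\Phi$. By continuity, $p:=\det(E-(\Phi^*R\Phi)^{-1})$ has the required property.

Conversely, let $p$ be given, of degree $l$. Taking real parts, we may assume that its coefficients are real. Put $g(\bk,\lambda):=\lambda^lp(\bk,1/\lambda)$ and $S:=g(\bk,R)$. Then $S-1$ is compact and $F_N\subset\ker S$ everywhere. With $J$ as in Step~2, \eqref{eq:J} shows that the analytic frame $J(J^*J)^{-1/2}$ represents the first $N$ bands.\qed

\section{Proof of Theorem~\ref{th:schr}}\label{sec:proof3}

Call $\bk_0\in K_n$ a \emph{linear crossing} if $\eps_n(\bk_0)$ has multiplicity exactly two and $\eps_{n+1}-\eps_n\ge c|t|$, for some $c>0$ and all small $t$, along some line $\bk_0+t\mathbf v$. Weyl points are examples. Along this line the two bands are described by a $2\times2$ matrix $\eps_n(\bk_0)+tA+O(t^2)$ with $A$ not scalar. Hence $\eps_n$ is not differentiable at $\bk_0$, and $P_n$ has two different one-sided limits there.

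\subsection{Generic crossings}

\begin{lemma}\label{lem:generic}
For $V$ in a residual subset of $\cV$, or of $\cV_{\rm m}$, each $K_n$ has zero area and consists of linear crossings.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_\ell$, $\ell\ge2$, be an orthonormal basis of an eigenspace at $\bk$, viewed as Bloch waves on $\R^3$. Let $s$ be the real dimension of the space of matrices $(\langle u_i,Wu_j\rangle)_{i,j}$, with $W$ in $\cV$ or $\cV_{\rm m}$. By duality, $s$ is the complex dimension of the span of the products $\overline{u_i}u_j$, respectively of their even parts in $x_3$.

\step{Step 1: lower bounds on $s$}
We use two standard facts. The first is unique continuation: a solution of $(-\Delta+V-E)u=0$ is zero if it vanishes on an open set, or if its Cauchy data vanish on an open piece of a plane. The second is Hopf's lemma: the values of a complex bilinear map on $\C^\ell\times\C^\ell$ without zero divisors span a space of dimension at least $2\ell-1$. (The kernel of the induced linear map misses the Segre variety, of dimension $2\ell-2$.) For $\cV$, they give $s\ge2\ell-1$ at once.

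For $\cV_{\rm m}$, note that a solution vanishing on an open piece of the plane $\{x_3=0\}$ is odd, since its even part has zero Cauchy data there. If $2k_3\notin\Z$, no nonzero Bloch wave is odd. Hopf's lemma then applies to the restrictions of the products to this plane, and again $s\ge2\ell-1$.

If $2k_3\in\Z$, the eigenspace splits into even and odd parts, of dimensions $\ell_\pm$. The products of even waves, restricted to the plane, span at least $2\ell_+-1$ dimensions. The products of odd waves vanish on the plane and span at least $2\ell_--1$ dimensions. Hence $s\ge(2\ell_+-1)_++(2\ell_--1)_+$. This is at least $2$ for $\ell=2$, and at least $4$ for $\ell\ge3$.

\step{Step 2: transversality}
Let $X=\BZ$ in the case of $\cV$. In the case of $\cV_{\rm m}$, let $X$ be the open set $\{2k_3\notin\Z\}$ or one of the two planes forming its complement. Suppose that at $(\bk_0,V_0)$, with $\bk_0\in X$, the bands $n,\dots,n+\ell-1$ form an eigenvalue of multiplicity exactly $\ell$. Nearby, they are the eigenvalues of a smooth Hermitian matrix $A(\bk,V)$. Its derivative at $(\bk_0,V_0)$ in the direction $W$ is $(\langle u_i,Wu_j\rangle)_{i,j}$.

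We can thus choose a linear map $\Lambda$ with values in $\R^{s-1}$, vanishing on scalar matrices, such that $\partial_V\Lambda(A)$ is onto near $(\bk_0,V_0)$. Fix a small closed ball around $\bk_0$ in $X$. Among the potentials near $V_0$, those for which $0$ is a regular value of $\Lambda(A(\cdot,V))$ on this ball form an open set. This set is dense, by the parametric transversality theorem applied to $(s-1)$-dimensional families of potentials. Countably many such neighbourhoods cover all degeneracies, so only a meagre set of potentials is excluded.

For the other potentials, the $\ell$-fold degeneracies in $X$ lie in countably many submanifolds of codimension $s-1$. By Step~1, these are empty for $\ell\ge3$ and have dimension at most one for $\ell=2$. At a double eigenvalue, $\Lambda(A)$ has a nonzero derivative in $\bk$, so the crossing is linear.
\end{proof}

\subsection{Propagation through crossings}

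\begin{lemma}\label{lem:prop}
Let $H$ be analytic. Suppose that $K_n$ contains a linear crossing and that $K_n\cup K_{n+1}$ has a connected dense complement. Then an analytic projector $P$ representing the first $n$ bands represents the first $n+1$ bands.
\end{lemma}

\begin{proof}
Put $\lambda_j=1/\eps_j$, and let $\pi_j$ be the eigenprojector of $\lambda_j$ where it is simple. Near the crossing, let $\Pi$ be the projector on the bands $n$ and $n+1$. The function
\[
f(\bk,\lambda):=\Tr\big[(1-P)\,\Pi\,(R-\lambda_n-\lambda_{n+1}+\lambda)\big]=\alpha(\bk)\lambda+\beta(\bk)
\]
has analytic coefficients. Outside $K_n$ we have
\[
f(\bk,\lambda_n)=(\lambda_n-\lambda_{n+1})\Tr[(1-P)\pi_n]=0,\qquad f(\bk,\lambda_{n+1})=(\lambda_{n+1}-\lambda_n)\Tr[(1-P)\pi_{n+1}].
\]
If $\alpha\not\equiv0$, then $\lambda_n=-\beta/\alpha$ is a meromorphic root of the monic polynomial $(\lambda-\lambda_n)(\lambda-\lambda_{n+1})\in\cO[\lambda]$. It is then analytic, which is false at a linear crossing. So $\alpha=\beta=0$, and $\Tr[(1-P)\pi_{n+1}]$ vanishes on an open set. This function is analytic on the connected complement of $K_n\cup K_{n+1}$, hence vanishes on all of it.
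\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:schr}(1)]
Take $V$ as in Lemma~\ref{lem:generic}. Then $K_n\cap K_{n+1}=\emptyset$, and $K_n\cup K_{n+1}$ has a connected dense complement because it is closed and has zero area.

If $n_*=n_*(N)$ is finite, then $P_{n_*}$ is analytic and TRS. It has a frame \cite{panati,fmp}, which \eqref{eq:lowdin} makes analytic. This gives $n_*$ exponentially localised functions. For non-quasianalytic $\omega$, Corollary~\ref{cor:number}(2) gives $N+1$ functions. If $K_N\ne\emptyset$, then $N$ functions do not suffice, since $P_N$ has no continuous extension. This proves (a).

Let $\omega$ be quasianalytic. By Theorem~\ref{th:rigid}(1), we may replace a frame in $\cA_\omega$ by an analytic one of the same rank. Lemma~\ref{lem:prop} shows inductively that it represents the first $n$ bands for every finite $n\le n_*$. Its rank is therefore at least $n_*$.
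\end{proof}

\subsection{Crossings at high energy}

We now prove Theorem~\ref{th:schr}(2). Let $V\in\cV_{\rm m}$. We restrict to $\bk=(\kappa,0)$ and use the plane wave basis, indexed by $\bG=(g,h)\in\Z^2\times\Z$. The fiber $H(\kappa)$ is the sum of the diagonal matrix $e_\bG(\kappa):=|\kappa+g|^2+h^2$ and the convolution by $\widehat V$. It commutes with the reflection $\mathsf M:h\mapsto-h$. Let
\[
\xi(\kappa,E):=\Tr\big[\mathsf M\,\mathbf 1(H(\kappa)\le E)\big]
\]
be the number of even eigenvalues minus the number of odd ones, up to energy $E$. If $K_n=\emptyset$, then $\xi(\kappa,\eps_n(\kappa))=\Tr(\mathsf MP_n)$ is a continuous integer, hence constant. We show that for large $n$ it follows a planar lattice point count, which fluctuates.

Define $\rho>0$ by $\pi\sum_{h\in\Z}(\rho^2-h^2)_+=n$, and put $L:=\rho^{1/20}$. Let
\begin{align*}
\nu(\kappa)&:=\#\{g\in\Z^2:\ |\kappa+g|<\rho\},\\
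\cW(\kappa)&:=\{\bG:\ |e_\bG(\kappa)-\rho^2|\le L\},\\
\cR(\kappa)&:=\{\bG\in\cW:\ h=0,\text{ or }0<|\bG-\bG'|\le L\text{ for some }\bG'\in\cW\}.
\end{align*}
The set $\cR$ collects the resonant waves of the shell $\cW$. The next lemma does not involve $V$, and is proved in Appendix~\ref{app:lattice}.

\begin{lemma}\label{lem:lattice}
There is $c>0$ such that, for all large $n$, there are $\kappa_1,\kappa_2$ with $|\nu(\kappa_1)-\nu(\kappa_2)|\ge c\rho^{1/2}$, at each of which
\begin{equation}\label{eq:good}
\#\cR(\kappa)\le L^6\qquad\text{and}\qquad|\eps_n^0(\kappa)-\rho^2|\le L/8 .
\end{equation}
Here $\eps_n^0$ is the $n$-th eigenvalue for $V=0$.
\end{lemma}

Since $L^6=o(\rho^{1/2})$, Theorem~\ref{th:schr}(2) follows from Lemma~\ref{lem:lattice} and the next statement.

\begin{lemma}\label{lem:xi}
If $n$ is large and $\kappa$ satisfies \eqref{eq:good}, there is $\kappa'$ such that $\xi(\kappa',\eps_n(\kappa'))=\nu(\kappa)+O(L^6)$. The implied constant depends only on $V$.
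\end{lemma}

\begin{proof}
Fix the $\mathsf M$-invariant sets $\cW=\cW(\kappa)$, $\cR=\cR(\kappa)$ and $\cN:=\cW\setminus\cR$. Let $\kappa'$ range over the disc $|\kappa'-\kappa|\le1/\rho$, and let $|E-\rho^2|\le L/2$. Each $e_\bG^{1/2}$ varies by at most $1/\rho$ on this disc. Together with the min-max principle and \eqref{eq:good}, this gives $|\eps_n(\kappa')-\rho^2|\le L/4$. It also shows that for $\bG\notin\cW$ the number $e_\bG(\kappa')-E$ has the sign of $e_\bG(\kappa)-\rho^2$ and modulus at least $L/3$.

\step{Step 1: reduction to the non-resonant shell}
By interlacing, deleting the rows and columns in $\cR$ changes $\xi$ by $O(L^6)$. Let $A$ be the compression of $H(\kappa')-E$ to $\ell^2(\Z^3\setminus\cW)$. It stays invertible when $V$ is replaced by $tV$, $0\le t\le1$. So in each parity it has as many negative eigenvalues as it has for $V=0$. The difference of these two numbers counts the $\bG\notin\cW$ with $h=0$ and $e_\bG(\kappa)<\rho^2$, and equals $\nu(\kappa)+O(L^6)$.

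Inertia is additive under Schur complements, in each parity. Therefore
\begin{equation}\label{eq:xi}
\xi(\kappa',E)=\nu(\kappa)+\Tr\big[\mathsf M\,\mathbf 1(\Sigma\le0)\big]+O(L^6),
\end{equation}
where $\Sigma$ is the compression of $H(\kappa')-E-VA^{-1}V$ to $\ell^2(\cN)$, and $A^{-1}$ is extended by zero.

\step{Step 2: $\Sigma$ is almost diagonal}
The norm
\[
\|T\|_*:=\sum_{\bq\in\Z^3}(1+|\bq|)^{240}\sup_\bG|T(\bG+\bq,\bG)|
\]
is submultiplicative and dominates the operator norm. Since $\|V\|_*<\infty$, a Neumann series gives $\|A^{-1}\|_*=O(1/L)$. Distinct points of $\cN$ are more than $L$ apart. So the off-diagonal part of $\Sigma$ has operator norm $O(L^{-240})=O(\rho^{-12})$.

The diagonal entries $\sigma_\bG(\kappa',E)$ are even in $h$, and $h\ne0$ on $\cN$. The diagonal part therefore has the same eigenvalues in both parities, and
\begin{equation}\label{eq:near}
\big|\Tr[\mathsf M\,\mathbf 1(\Sigma\le0)]\big|\le\#\{\bG\in\cN:\ |\sigma_\bG(\kappa',E)|\le\rho^{-10}\}.
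\end{equation}

\step{Step 3: separation of the levels}
Let $\psi_\bG:=A^{-1}V\delta_\bG$, where $\delta_\bG$ is the basis vector at $\bG$. Then $\sum_{\bG'}(1+|\bG'-\bG|)|\psi_\bG(\bG')|^2=O(L^{-2})$, and differentiating $\sigma_\bG$ gives
\[
\partial_E\sigma_\bG=-(1+\|\psi_\bG\|^2),\qquad\nabla_{\kappa'}\sigma_\bG=2(\kappa'+g)(1+\|\psi_\bG\|^2)+O(L^{-2}).
\]
Moreover $\sigma_\bG=e_\bG(\kappa)-E+O(1)$. If $\bG$ is counted in \eqref{eq:near} for some $\kappa'$ and some $E$ with $|E-\rho^2|\le L/4$, then $\sigma_\bG(\kappa',\cdot)$ has a unique zero $E_\bG(\kappa')$ for every $\kappa'$ in the disc. This zero satisfies
\[
|E-E_\bG|\le|\sigma_\bG|,\qquad\nabla E_\bG=2(\kappa'+g)+O(L^{-2}).
\]
For two such indices with $g\ne g'$, the derivative of $E_\bG-E_{\bG'}$ in the direction of $g-g'$ is at least one. Hence $|E_\bG-E_{\bG'}|\le2\rho^{-10}$ only on a fraction $O(\rho^{-9})$ of the disc. There are $O(\rho^6)$ pairs, so some $\kappa'$ avoids all these sets.

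For this $\kappa'$ and $E=\eps_n(\kappa')$, all indices counted in \eqref{eq:near} have the same $g$. As they lie in $\cW$, there are $O(L)$ of them. We conclude with \eqref{eq:xi}.
\end{proof}

\appendix

\section{Composition with holomorphic maps}\label{app:wl}

\begin{proof}[Proof of Lemma~\ref{lem:wl}]
Smoothness is clear. Choose $\varrho>0$ such that $\Gamma$ is defined and bounded on the $3\varrho$-neighbourhood of the compact set $f(\BZ)$. Write $f=p+h$, where $p$ is a trigonometric polynomial and $\|h\|_\omega<\varrho/e$. On a thin complex strip around $\BZ$, the values of $p$ lie in the $2\varrho$-neighbourhood of $f(\BZ)$.

By Cauchy's estimates and polarisation, the $j$-linear map $\Gamma_j(\bk):=D^j\Gamma(p(\bk))/j!$ has norm at most $C(e/\varrho)^j$ on this strip. Its Fourier coefficients thus decay exponentially, at a rate independent of $j$. Since $\omega(t)=o(t)$, we get $\|\Gamma_j\|_\omega\le C'(e/\varrho)^j$. The Taylor series $\Gamma\circ f=\sum_j\Gamma_j[h,\dots,h]$ therefore converges in $\cA_\omega$.
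\end{proof}

\section{Lattice point estimates}\label{app:lattice}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
We take $\kappa$ uniformly distributed in $\R^2/\Z^2$. We show that \eqref{eq:good} holds with probability $1-o(1)$, and then that $\nu$ fluctuates on this event.

\step{Step 1: the $n$-th free eigenvalue}
Let $E=\rho^2\pm L/8$. The function $\kappa\mapsto\#\{\bG:e_\bG(\kappa)\le E\}$ has mean $\pi\sum_h(E-h^2)_+$, which differs from $n$ by at least $c\rho L$, with the corresponding sign. Its Fourier coefficient at $b\in\Z^2\setminus\{0\}$ is $\sum_h\phi_b(h)$, where
\[
\phi_b(t):=\int_{|x|^2\le E-t^2}e^{-2\pi\ri b\cdot x}\,\rd x=O(\rho^{1/2}|b|^{-3/2}).
\]
So this coefficient is $O(\rho^{3/2}|b|^{-3/2})$. On the other hand, $\widehat{\phi_b}(j)$ is the Fourier transform of a ball in $\R^3$, and is $O(\rho/(|b|^2+j^2))$. By Poisson summation the coefficient is also $O(\rho/|b|)$.

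Using the first bound for $|b|>\rho$ and the second for $|b|\le\rho$, we find that the variance is $O(\rho^2\log\rho)$. By Chebyshev's inequality, $|\eps_n^0-\rho^2|\le L/8$ with probability $1-O(L^{-2}\log\rho)$.

\step{Step 2: the resonant set}
The expected number of $\bG\in\cW$ with $h=0$ is $2\pi L$. For $\bq=(q',q_3)$ with $0<|\bq|\le L$, the expected number of $\bG$ such that $\bG$ and $\bG+\bq$ both lie in $\cW$ is at most
\[
I(\bq):=\sum_{|h|\le2\rho}\Big|\Big\{x\in\R^2:\ \big||x|^2+h^2-\rho^2\big|\le L,\ \big|2x\cdot q'+2hq_3+|\bq|^2\big|\le2L\Big\}\Big|.
\]
If $q'=0$, only $O(L)$ values of $h$ contribute, each by $O(L)$.

If $q'\ne0$, write $x=(u,v)$ with $u$ the coordinate along $q'$. The second condition says that $u=\alpha h+t$, where $\alpha=-q_3/|q'|$ and $t$ lies in an interval of length at most $2L$ independent of $h$. For fixed $t$, put $Q(h)=\rho^2-h^2-(\alpha h+t)^2$. The first condition confines $v$ to a set of measure $O(L(1+|Q(h)|)^{-1/2})$. If $h_1,h_2$ are the complex roots of $Q$, then $|Q(h)|\ge\min_i|h-\operatorname{Re}h_i|^2$. Summing over $h$ and integrating over $t$ gives $I(\bq)=O(L^2\log\rho)$.

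The expectation of $\#\cR$ is thus $O(L^5\log\rho)$. By Markov's inequality, $\#\cR\le L^6$ with probability $1-o(1)$.

\step{Step 3: the planar count}
The function $X:=\nu-\pi\rho^2$ has mean zero, and for $b\ne0$ the asymptotics of the Bessel function $J_1$ give
\[
\widehat X(b)=\frac{\rho J_1(2\pi\rho|b|)}{|b|}=\frac{\rho^{1/2}}{\pi|b|^{3/2}}\Big(\cos\big(2\pi\rho|b|-\tfrac{3\pi}4\big)+O(\rho^{-1})\Big).
\]
Hence $\|X\|_{L^2}=O(\rho^{1/2})$. The functions $\cos(x-\frac{3\pi}4)$ and $\cos(2x-\frac{3\pi}4)$ have no common zero. So $|\widehat X(b)|\ge2c\rho^{1/2}$ for $b=(1,0)$ or $b=(2,0)$, with an absolute constant $c>0$.

By the $L^2$ bound, there is $\kappa_1$ satisfying \eqref{eq:good} with $X(\kappa_1)=O(\rho^{1/2})$. Suppose that $|X-X(\kappa_1)|<c\rho^{1/2}$ wherever \eqref{eq:good} holds. The remaining set has measure $o(1)$, so the Cauchy--Schwarz inequality would give
\[
|\widehat X(b)|\le\|X-X(\kappa_1)\|_{L^1}\le(c+o(1))\rho^{1/2},
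\]
a contradiction. This provides $\kappa_2$.
\end{proof}

\end{document}
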